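\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oB}{\overline{B}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Laws of large numbers for optimal and random burning}
\author{Claude}
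\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The burning number of a graph is the least $m$ such that balls of radii $0,\ldots,m-1$ can cover it.
We prove that, under two mild volume conditions, its first-order asymptotic exists, is deterministic, and depends only on the local scaling limit of the graph.
The same holds for the duration of the random procedure that lights a uniform unburned vertex at each step, and in that case the limit is the lifetime of an explicit integral equation.
In particular, the burning number of a critical Bienaymé tree with $n$ vertices and offspring variance $\sigma^2$ is asymptotic to a universal constant times $(n/\sigma^2)^{1/3}$, which answers a question of Devroye, Eide and Pra\l{}at.
That of a uniform quadrangulation with $n$ faces is asymptotic to a constant times $n^{1/5}$.
For the torus $\T_n^d$ we show that the limit exists in every dimension, that it equals the volume bound only for $d\leq2$, and that random burning becomes optimal as $d\to\infty$.
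\end{abstract}

\section*{Introduction and main results}

To burn a finite connected graph $G$, one lights a vertex at each step, while the fires already lit advance by one edge per step.
If the successive sources are $x_1,x_2,\ldots$, then the burned set after $m$ steps is
\[\cB(m)=\bigcup_{i=1}^m\oB(x_i,m-i),\]
where $\oB(x,r)$ is the closed ball for the graph distance.
The \emph{burning number} $b(G)$ is the least $m$ for which some choice of sources gives $\cB(m)=G$ \cite{alon,bjr}.
In the \emph{rejection sampling} procedure \cite{mpr,bc}, each source $Y_i$ is instead drawn uniformly outside $\cB(i-1)$.
We write $\tau(G)$ for the number of steps that this procedure takes, so that $b(G)\leq\tau(G)$.

For graphs of polynomial growth, the order of magnitude of $b(G)$ can usually be found by comparison with coverings by equal balls.
This comparison loses a constant factor, because an optimal sequence has to fit together balls of all sizes, each used once.
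Sharp results have come from explicit constructions, as for cycles \cite{bjr} and planar grids \cite{mpr}, or for the worst case over all connected graphs \cite{nt}.
For random trees and for tori of dimension at least $3$, it was not known whether the rescaled burning number converges.
Our main result (Theorem \ref{thm:main} below) is a general law of large numbers for both $b(G)$ and $\tau(G)$.
We first describe three of its consequences.

\paragraph{Random trees.}
Let $\cT_n$ be a Bienaymé tree conditioned to have $n$ vertices, whose offspring distribution has mean $1$ and variance $\sigma^2\in(0,\infty)$.
Here $n$ ranges over the sizes that have positive probability.
Devroye, Eide and Pra\l{}at \cite{dep} proved that $b(\cT_n)$ is of order $n^{1/3}$.
They asked under what conditions $\E[b(\cT_n)]$ is asymptotic to a universal constant times $(n/\sigma^2)^{1/3}$, and called for a limit theory for $b(\cT_n)/n^{1/3}$.
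Recently, Atamanchuk, Briend, Donderwinkel and Herrera \cite{abdh} obtained a law of large numbers for coverings of $\cT_n$ by equal balls, which determines $b(\cT_n)$ up to a factor of $2$.
We remove this factor, with no further condition.

\begin{thm}\label{thm:trees}
There are constants $0<\beta_{\mathrm{tree}}\leq T_{\mathrm{tree}}<\infty$, which do not depend on the offspring distribution, such that as $n\to\infty$,
\[\frac{b(\cT_n)}{(n/\sigma^2)^{1/3}}\longrightarrow\beta_{\mathrm{tree}}\quad\text{and}\quad\frac{\tau(\cT_n)}{(n/\sigma^2)^{1/3}}\longrightarrow T_{\mathrm{tree}}\quad\text{in $L^1$.}\]
Moreover, $T_{\mathrm{tree}}$ is the explosion time of the Cauchy problem
\begin{equation}\label{eq:treeode}
y'''=y\cdot y'+\frac{(y'')^2}{2y'},\qquad y(0)=0,\quad y'(0)=1,\quad y''(0)=0.
\end{equation}
\end{thm}

\paragraph{Random maps.}
Let $Q_n$ be a uniform rooted quadrangulation of the sphere with $n$ faces.
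We are not aware of earlier work on the burning of random maps.

\begin{thm}\label{thm:maps}
There are constants $0<\beta_{\mathrm{map}}\leq T_{\mathrm{map}}<\infty$ such that as $n\to\infty$,
\[\frac{b(Q_n)}{n^{1/5}}\longrightarrow\beta_{\mathrm{map}}\quad\text{and}\quad\frac{\tau(Q_n)}{n^{1/5}}\longrightarrow T_{\mathrm{map}}\quad\text{in $L^1$.}\]
\end{thm}

\paragraph{The discrete torus.}
Let $\T_n^d=\Z^d/n\Z^d$.
Blanc and Contat \cite{bc} proved that $n^{-d/(d+1)}\cdot\tau(\T_n^d)$ converges in probability to the explosion time $T(d)$ of a generalised Blasius equation.
They also showed that $n^{-d/(d+1)}\cdot b(\T_n^d)$ asymptotically lies between the volume bound
\[\alpha_d=\left(\frac{(d+1)!}{2^d}\right)^{1/(d+1)}\sim\frac{d}{2\mathrm{e}}\]
and a constant equivalent to $d/\mathrm{e}$ as $d\to\infty$.
They left the precise asymptotic open, and noted that the best estimates on $T(d)$, due to Weyl \cite{weyl}, are a factor of $4$ apart.
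The volume bound is known to be sharp for $d=1$ \cite{bjr} and $d=2$ \cite{mpr}.

\begin{thm}\label{thm:torus}
For each $d\geq1$, as $n\to\infty$,
\begin{equation}\label{eq:betad}
\frac{b(\T_n^d)}{n^{d/(d+1)}}\longrightarrow\beta_d=\inf_{m\geq1}\frac{b(\T_m^d)+d/2}{m^{d/(d+1)}}.
\end{equation}
We have $\alpha_d<\beta_d\leq T(d)$ for all $d\geq3$.
As $d\to\infty$, we have
\begin{equation}\label{eq:Td}
\left(\frac{T(d)}{\alpha_d}\right)^{d+1}=d\ln d+O(d\ln\ln d).
\end{equation}
In particular $T(d)=\alpha_d+\ln(d\ln d)/(2\mathrm{e})+o(1)$, and $\beta_d\sim T(d)\sim d/(2\mathrm{e})$.
\end{thm}

The left-hand side of \eqref{eq:Td} is the density of the covering produced by random burning.
To first order it equals Rogers' bound \cite{rogers} for coverings by translates of a convex body.

\paragraph{The general result.}
Let $G_n$ be a random connected graph with a deterministic number $N_n$ of vertices, and let $k_n\geq2$ be real numbers tending to infinity.
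Denote by $\sG_n$ the vertex set of $G_n$, equipped with the graph distance divided by $k_n$, written $\sd$, and with the measure $\mu_n$ that gives mass $k_n/N_n$ to each vertex.
Let $V_n(x,r)$ be the mass of the closed $\sd$-ball of radius $r$ around $x$.
Given $G_n$, let $o_n$ and $o_n'$ be independent uniform vertices.
We make the following assumptions.
\begin{itemize}
\item[(A1)] The pair formed by $(\sG_n,o_n)$ and $(\sG_n,o_n')$ converges in distribution, for the local Gromov--Hausdorff--Prokhorov (GHP) topology, to two independent copies of a random pointed measured metric space $\sX=(X,\sd,\mu,o)$.
\item[(A2)] The mass $V(R)$ of the closed ball of radius $R$ around $o$ in $\sX$ satisfies $R^{-1}\ln(1+V(R))\to0$ in probability as $R\to\infty$.
\item[(A3)] There are $p>1$ and $q,C>0$ such that $\E[V_n(o_n,r)^{-p}]\leq Cr^{-q}$ for all $n$ and all $r\in(0,1]$.
\end{itemize}
When balls of radius $r$ have about $r^D$ vertices, the right scale is $k_n\asymp N_n^{1/(D+1)}$.
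Some condition such as (A3) is needed, since a part of the graph that has few vertices can still be slow to burn (compare the example in \cite[Section 1]{abdh}).

\begin{thm}\label{thm:main}
Assume (A1), (A2) and (A3).
There are constants $0<\beta\leq T<\infty$, depending only on the law of $\sX$, such that as $n\to\infty$,
\[\frac{b(G_n)}{k_n}\longrightarrow\beta\quad\text{and}\quad\frac{\tau(G_n)}{k_n}\longrightarrow T\quad\text{in $L^1$.}\]
The equation
\begin{equation}\label{eq:u}
u(t)=\E\left[\exp\left(-\int_0^t\frac{V(t-s)}{u(s)}\dd s\right)\right]
\end{equation}
has a unique maximal continuous positive solution.
Its domain is $[0,T)$, and $u(t)\to0$ as $t\to T$.
The proportion of vertices left unburned by rejection sampling at step $\lfloor tk_n\rfloor$ converges in probability to $u(t)$, uniformly in $t\in[0,T)$.
\end{thm}

For the torus, $V$ is deterministic and \eqref{eq:u} is the integral form of the Blasius equation, so we recover the main theorem of \cite{bc}.
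The constant $\beta$ is obtained as a limit of values of finite linear programs.
We do not have a closed formula for $\beta_{\mathrm{tree}}$, for $\beta_{\mathrm{map}}$, or for $\beta_d$ with $d\geq3$.

\paragraph{Heuristic, and origin of the methods.}
In one unit of rescaled time, $k_n$ sources fall on an unburned set of mass about $k_nu(s)$.
They therefore arrive there with intensity $1/u(s)$.
The root survives until time $t$ when, for every $s$, no source falls at time $s$ in the ball of mass $V(t-s)$ around it.
This gives \eqref{eq:u}.
The proof uses a martingale introduced in \cite{bc}, and a dyadic scheme for the last vertices inspired by the same paper.

Optimal burning in time $tk_n$ is a covering problem with a budget: one ball per unit of mass and per unit of radius in $[0,t]$.
We replace the graph by a Poisson sample of its vertices, and cut the sample into cells of bounded diameter with the random partition of \cite{ckr,mn}.
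The cells then interact only through the budget, and this is a linear constraint on the frequencies with which their different covers are used.
Sampling followed by local convergence is used for equal balls in trees in \cite{abdh}.
Covering many pieces separately in order to control the distribution of the radii goes back to Norin and Turcotte \cite{nt}, and reading a global parameter from the statistics of bounded pieces is the principle behind property testing in hyperfinite graphs \cite{ns}.

\[***\]
\emph{We write $\N=\{0,1,\ldots\}$, and usually abbreviate $k_n,N_n$ to $k,N$.
The letter $C$ denotes constants that may change from line to line.
For $S\subset\sG_n$, we let $S^r$ be its closed $r$-neighbourhood for $\sd$.
We use the following facts from \cite{khezeli}.
The local GHP topology on boundedly compact pointed spaces comes from a complete separable metric, for which two spaces with the same ball of radius $R$ are uniformly close when $R$ is large.
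Pointed GHP convergence of compact spaces implies local convergence.
Local convergence implies that, for all but countably many $R$, the balls of radius $R$ can be embedded in a common space so that the roots converge and the measures converge weakly.}
\[***\]

\section{Burning the last vertices}\label{sec:last}

In Sections \ref{sec:last} to \ref{sec:optimal} we assume (A1), (A2) and (A3).
Here we show that a small proportion of unburned vertices is always eliminated quickly.
We allow the process to start from an arbitrary set $\cB(0)$, and obtain $\cB(i)$ by adding to $\cB(i-1)$ its neighbours and the source $Y_i$.
Given $G_n$, this is a Markov chain.
Let $U(i)$ be the proportion of vertices outside $\cB(i)$, and let $\mathcal{F}_i$ be generated by $G_n$ and the first $i$ steps.

Fix a horizon $m$ and a vertex $x$.
For $0\leq i\leq m$, let $E_i(x)$ be the event that $\oB(x,m-i)$ does not meet $\cB(i)$.
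Thus $E_m(x)$ is the event that $x$ is unburned at step $m$, and
\[E_i(x)=E_{i-1}(x)\cap\left(Y_i\notin\oB(x,m-i)\right).\]
On $E_{i-1}(x)$, the whole ball $\oB(x,m-i)$ is unburned at step $i-1$.
Hence, as observed in \cite{bc},
\begin{equation}\label{eq:step}
\P(E_i(x)\mid\mathcal{F}_{i-1})=1-\frac{\#\oB(x,m-i)}{N\cdot U(i-1)}\quad\text{on $E_{i-1}(x)$.}
\end{equation}

\begin{lem}\label{lem:finish}
There are constants $\Lambda,C>1$ with the following property.
For all $n$, all $i\in\N$ and all $z\geq1$, there is a function $\eta\geq0$ of $G_n$ with $\E[\eta]\leq C2^{-i}z^{-p}$ such that, given $G_n$ and starting from any set with $U(0)\leq\Lambda^{-i}$, the whole graph is burned within
\[(1+z)2^{-i}k+C\ln k\]
steps with probability at least $1-\eta$.
\end{lem}

\begin{proof}
Define $\Lambda$ by $2^{p+q}\Lambda^{1-p}=1/2$, and let $J=\lfloor\log_\Lambda N\rfloor+1$.
Applying (A3) with $r=1/(2k)$ gives $(N/k)^p\leq C(2k)^q$, so $J\leq C\ln k$.

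Run the process in stages $j=i+1,\ldots,J$, where stage $j$ lasts $\lceil z2^{-j}k\rceil+\lceil2^{-j}k\rceil$ steps.
Suppose that $U\leq\Lambda^{-(j-1)}$ at the start of stage $j$.
We apply \eqref{eq:step} to the first $\lceil z2^{-j}k\rceil$ steps of the stage, with the end of the stage as horizon.
It shows that $x$ survives the stage with probability at most
\[\exp\left(-z2^{-j}\Lambda^{j-1}V_n(x,2^{-j})\right).\]
By Markov's inequality and the bound $\mathrm{e}^{-a}\leq p^pa^{-p}$, the conditional probability that $U>\Lambda^{-j}$ at the end of the stage is at most
\[\eta_j=\Lambda^jp^p\left(z2^{-j}\Lambda^{j-1}\right)^{-p}\cdot\frac1N\sum_xV_n(x,2^{-j})^{-p}.\]
By (A3), we have $\E[\eta_j]\leq Cz^{-p}(2^{p+q}\Lambda^{1-p})^j=Cz^{-p}2^{-j}$.
Take $\eta=\sum_{j>i}\eta_j$.
If no stage fails, then finally $U\leq\Lambda^{-J}<1/N$, so $U=0$.
The stages last at most $(1+z)2^{-i}k+2J$ steps in total.
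\end{proof}

Taking $i=0$ shows that $\tau(G_n)/k$ and $b(G_n)/k$ are uniformly integrable, since $p>1$.
It is therefore enough to prove Theorem \ref{thm:main} with convergence in probability.
The lemma also has a purely geometric consequence.

\begin{cor}\label{cor:small}
For each $\eps>0$ there is $\delta(\eps)>0$ such that, for all large $n$, the following holds with probability at least $1-\eps$.
Every $S\subset\sG_n$ with $\mu_n(S^\eps)\leq\delta(\eps)k$ can be covered by at most $\eps k$ balls of $\sd$-radius $\eps$.
\end{cor}

\begin{proof}
Take $z=1$ and $i$ such that $2^{2-i}\leq\eps$ and $C2^{-i}\leq\eps$, and set $\delta(\eps)=\Lambda^{-i}$.
With probability at least $1-\eps$ we have $\eta<1$.
In that case, start the process from the complement of $S^\eps$.
Some realisation burns the graph within $\eps k$ steps.
The initial fire cannot reach $S$ in that time, so $S$ is covered by the balls around the sources.
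\end{proof}

\section{Rejection sampling}\label{sec:random}

In this section, we prove the assertions of Theorem \ref{thm:main} that concern $\tau(G_n)$ and $u$.
We first truncate the singularity at $u=0$, both in the equation and in the process.

\subsection{The limiting equation}

For $\delta\in(0,1)$ and a measurable function $v:\R_+\to[0,1]$, set
\[\Phi_\delta v(t)=\E\left[\exp\left(-\int_0^t\frac{V(t-s)}{v(s)\vee\delta}\dd s\right)\right].\]

\begin{claim}\label{claim:contraction}
For $L$ large enough, $\Phi_\delta$ is $(1/2)$-Lipschitz for the norm $\|v\|=\int_0^\infty\mathrm{e}^{-Lt}|v(t)|\dd t$, and likewise on every bounded time interval.
\end{claim}

\begin{proof}
Let $I(t)=\int_0^tV(r)\dd r$ and $\kappa(r)=\E[V(r)\mathrm{e}^{-I(r)}]$.
We have $\int_0^\infty\kappa\leq1$.
The integral in the definition of $\Phi_\delta v(t)$ is at least $I(t)$, and $I(t)\geq I(t-s)$.
Therefore
\[|\Phi_\delta v(t)-\Phi_\delta w(t)|\leq\delta^{-2}\int_0^t\kappa(t-s)\,|v(s)-w(s)|\dd s.\]
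Choose $L$ such that $\delta^{-2}\int_0^\infty\mathrm{e}^{-Lr}\kappa(r)\dd r\leq1/2$.
\end{proof}

Let $u_\delta$ be the fixed point of $\Phi_\delta$.
Like every function in the image of $\Phi_\delta$, it is continuous and nonincreasing, with $u_\delta(0)=1$.
By (A1), (A3) and Fatou's lemma, $V(2)>0$ almost surely.
Thus $u_\delta(t)\leq\E[\mathrm{e}^{-I(t)}]\to0$ as $t\to\infty$, and $u_\delta$ reaches $\delta$ at a first time $T_\delta<\infty$.
By uniqueness on bounded intervals, $u_{\delta'}=u_\delta$ on $[0,T_\delta]$ whenever $\delta'<\delta$.
These functions therefore define a solution $u$ of \eqref{eq:u} on $[0,T)$, where $T=\sup_\delta T_\delta\in(0,\infty]$, and $u(t)\to0$ as $t\to T$.
Uniqueness also shows that every continuous positive solution is a restriction of $u$.

\subsection{Functional convergence}

Consider the \emph{truncated process}, started from $\cB(0)=\emptyset$.
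At step $i$, each vertex outside $\cB(i-1)$ is chosen with probability $1/(N(U(i-1)\vee\delta))$, and with the remaining probability no source is lit.
Write $U_n(t)=U(\lfloor tk\rfloor)$ for this process.

\begin{prop}\label{prop:fluid}
We have $U_n\to u_\delta$ in probability, uniformly on compact intervals.
\end{prop}

\begin{proof}
It suffices to show that for each $t>0$,
\begin{equation}\label{eq:approxfixed}
U_n(t)-\Phi_\delta U_n(t)\longrightarrow0\quad\text{in probability.}
\end{equation}
Indeed, bounded convergence and Claim \ref{claim:contraction} then give $\E\|U_n-u_\delta\|\leq2\,\E\|U_n-\Phi_\delta U_n\|\to0$.
Since $U_n$ is monotone and $u_\delta$ is continuous, the convergence is locally uniform.

Fix $t>0$ and $K>1$, and let $m=\lfloor tk\rfloor$.
Implicit constants below may depend on $\delta$, $t$ and $K$.
Call a vertex $x$ \emph{good} if $V_n(x,2t)\leq K$, and let $\gamma_n$ be the proportion of vertices that are not good.
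By (A1), $\limsup_n\E[\gamma_n]$ tends to $0$ as $K\to\infty$.
For good $x$ and large $n$, set
\[a_i(x)=\frac{\#\oB(x,m-i)}{N(U(i-1)\vee\delta)}\leq\frac{K}{\delta k}\quad\text{and}\quad M(x)=\mathbf{1}(E_m(x))\prod_{i=1}^m(1-a_i(x))^{-1}=O(1).\]
For the truncated process, the right-hand side of \eqref{eq:step} becomes $1-a_i(x)$.
Hence $\E[M(x)\mid G_n]=1$.
If $x,x'$ are good and $\sd(x,x')>2t$, then the relevant balls are disjoint.
On $E_{i-1}(x)\cap E_{i-1}(x')$, the conditional probability of $E_i(x)\cap E_i(x')$ is then
\[1-a_i(x)-a_i(x')\leq(1-a_i(x))(1-a_i(x')),\]
so $\E[M(x)M(x')\mid G_n]\leq1$.
At most $KN/k$ vertices lie within distance $2t$ of a good vertex.
Thus, for any weights $w(x)\in[0,1]$ determined by $G_n$,
\begin{equation}\label{eq:variance}
\E\Bigg[\bigg(\frac1N\sum_{x\text{ good}}w(x)(M(x)-1)\bigg)^2\Bigg]=O(1/k).
\end{equation}

Let $\mathcal{D}$ be the set of nonincreasing functions from $[0,t]$ to $[0,1]$, which is compact in $L^1$.
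For $v\in\mathcal{D}$, put
\[w_v(x)=\exp\left(-\int_0^t\frac{V_n(x,t-s)}{v(s)\vee\delta}\dd s\right).\]
For fixed $v$, this is a bounded continuous functional of the pointed space $(\sG_n,x)$.
By (A1), the first two moments of $N^{-1}\sum_xw_v(x)$ converge to $\Phi_\delta v(t)$ and to its square, so this average converges in probability to $\Phi_\delta v(t)$.
For good $x$, the map $v\mapsto w_v(x)$ is $K\delta^{-2}$-Lipschitz on $\mathcal{D}$, and $v\mapsto\Phi_\delta v(t)$ is continuous on $\mathcal{D}$.
Using \eqref{eq:variance} on a finite net of $\mathcal{D}$, we obtain
\begin{equation}\label{eq:uniform}
\sup_{v\in\mathcal{D}}\bigg|\frac1N\sum_{x\text{ good}}w_v(x)M(x)-\Phi_\delta v(t)\bigg|\leq\gamma_n+o_\P(1).
\end{equation}
We may now take the random function $v=U_n$.
Since $V_n(x,\cdot)$ is monotone and at most $K$ on $[0,2t]$, the sum $\sum_ia_i(x)$ differs by $O(1/k)$ from the integral defining $w_{U_n}(x)$.
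Also $\sum_ia_i(x)^2=O(1/k)$.
Hence $w_{U_n}(x)M(x)=\mathbf{1}(E_m(x))(1+O(1/k))$, and \eqref{eq:uniform} gives
\[|U_n(t)-\Phi_\delta U_n(t)|\leq2\gamma_n+o_\P(1).\]
Letting $K\to\infty$ proves \eqref{eq:approxfixed}.
\end{proof}

\subsection{Asymptotic behaviour of the random burning number}

The truncated and the original process can be coupled to agree until $U$ drops below $\delta$.
Given $t<T$, choose $\delta<u(t)$.
Proposition \ref{prop:fluid} shows that the unburned proportion in the original process converges to $u$ uniformly on $[0,t]$.
In particular, $\tau(G_n)>tk$ with high probability.

Given $i\in\N$, choose $t<T$ with $u(t)<\Lambda^{-i}$, and apply Lemma \ref{lem:finish} at step $\lfloor tk\rfloor$ with $z=1$.
We get
\[\limsup_{n\to\infty}\P\left(\tau(G_n)>(t+2^{2-i})k\right)\leq C2^{-i}.\]
For large $i$, together with the lower bound, this forces $T\leq t+2^{2-i}<\infty$.
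Letting $i\to\infty$ gives $\tau(G_n)/k\to T$ in probability.
Finally, the convergence to $u$ is uniform on all of $[0,T)$, because the unburned proportion is monotone and $u(t)\to0$ as $t\to T$.

\section{Optimal burning}\label{sec:optimal}

In this section, we prove that $b(G_n)/k$ converges.
Let $S$ be a finite set with a pseudo-distance that may take the value $\infty$.
Define the \emph{value} of a finite sequence of closed balls of $S$, with radii $r_1,r_2,\ldots\geq0$, to be $\max_i(r_i+i/k)$.
Let $\bb(S)$ be the least value of a sequence that covers $S$.
Directly from the definitions,
\[\bb(\sG_n)=b(G_n)/k.\]
We will repeatedly use the following operation.
Enlarge all radii of a sequence by $\eps$, and insert at its beginning $m$ new balls of radius at most $\eps$.
This increases the value by at most $\eps+m/k$.

Fix $\eps\in(0,1/12)$, and let $t=T+1$.
By Section \ref{sec:random}, we have $b(G_n)\leq tk$ with high probability.
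We will construct a number $\ell_\eps$, independent of $n$, such that
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\P\left(|b(G_n)/k-\ell_\eps|>6\eps\right)\leq5\eps.
\end{equation}

\subsection{Passing to a Poisson sample}

Given $G_n$, let $\Pi$ be a Poisson process with intensity $\lambda\mu_n$.
Several points at the same vertex are treated as distinct points at distance $0$.

\begin{lem}\label{lem:sample}
For some $\lambda$ depending on $\eps$, we have $|\bb(\Pi)-b(G_n)/k|\leq3\eps$ with probability at least $1-4\eps-o(1)$.
\end{lem}

\begin{proof}
Let $H$ be the set of vertices at distance more than $\eps$ from $\Pi$.
We claim that for large $\lambda$ and $n$, with probability at least $1-4\eps$, the set $H^t$ can be covered by at most $\eps k$ balls of radius $\eps$.

Let $\delta=\delta(\eps)$ be given by Corollary \ref{cor:small}.
Call $x$ \emph{heavy} if $V_n(x,2t+4)>K$.
By (A1) and Markov's inequality, we can fix $K$ so that, with probability at least $1-\eps$, the heavy vertices have total mass at most $\delta k/2$.
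Set $\eps'=\min(\eps/2,\delta/(2K))$.
Every vertex of $H^{\eps'}$ is at distance more than $\eps/2$ from $\Pi$.
So by (A3), for $\lambda$ large and all $n$,
\[\E\left[\mu_n(H^{\eps'})\right]\leq k\cdot\E\left[\mathrm{e}^{-\lambda V_n(o_n,\eps/2)}\right]\leq\eps\,\delta(\eps')\,k.\]
By Corollary \ref{cor:small}, with probability at least $1-2\eps$, the set $H$ is covered by at most $\eps'k$ balls of radius $\eps'$.
Then $H^{t+\eps}$ is covered by at most $\eps'k$ balls of radius $t+2$.
Each of them either has mass at most $K$ or consists of heavy vertices.
Thus $\mu_n(H^{t+\eps})\leq\eps'kK+\delta k/2\leq\delta k$, and a second application of Corollary \ref{cor:small} proves the claim.

Suppose that the conclusion of the claim holds and that $b(G_n)\leq tk$.
A cover of $\Pi$, enlarged by $\eps$, covers all vertices outside $H$.
Hence $b(G_n)/k\leq\bb(\Pi)+2\eps$.
Conversely, take an optimal cover of $\sG_n$.
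A ball centred outside $H$ can be recentred at a point of $\Pi$, at the cost of $\eps$ in the radius.
The other balls are contained in $H^t$, and $H^t\cap\Pi$ is covered by at most $\eps k$ balls of radius $2\eps$ centred in $\Pi$.
Hence $\bb(\Pi)\leq b(G_n)/k+3\eps$.
\end{proof}

From now on $\lambda$ is fixed, and we set $t'=t+3$.
Let $\Pi^\circ$ consist of $o$ and of a Poisson process with intensity $\lambda\mu$ on $\sX$.
Give independent uniform marks in $[0,1]$ to all points of $\Pi$ and $\Pi^\circ$, and to $o_n,o_n'$.
For almost every $R$, assumption (A1) has the following consequence.
\begin{itemize}
\item[($*$)] Consider the number, the marks and the mutual distances of the points of $\Pi\cup\{o_n,o_n'\}$ within distance $R$ of $o_n$, and the same data around $o_n'$.
They converge jointly in distribution to two independent copies of the corresponding data for $\Pi^\circ$ around $o$.
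\end{itemize}
Indeed, Poisson processes converge when their intensities converge weakly.
Moreover, we have $\P(\sd(o_n,o_n')\leq2R)=\E[V_n(o_n,2R)/k]\to0$ by bounded convergence, and the restrictions of $\Pi$ to disjoint balls are conditionally independent.

\subsection{Cutting the sample into cells}

Given $\rho>t'$, the \emph{leader} of $x\in\Pi$ is the point with the smallest mark among those within distance $\rho$ of $x$.
The \emph{cells} are the classes of points with the same leader.
The cell of $x$ is determined by the marked points within distance $3\rho$ of $x$.
Say that $x$ is \emph{padded} if, among the points within distance $\rho+t'$ of $x$, the one with the smallest mark is within distance $\rho-t'$ of $x$.
That point is then the leader of every point within distance $t'$ of $x$, so all these points lie in the cell of $x$.

The same definitions apply to $\Pi^\circ$.
Let $\nu(r)\geq1$ be the number of points of $\Pi^\circ$ within distance $r$ of $o$.
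The probability that $o$ is not padded is $\psi(\rho)=\E[1-\nu(\rho-t')/\nu(\rho+t')]$.
Using $1-a\leq\ln(1/a)$ and telescoping, we get for $R>t'$ that
\[\frac1R\int_R^{2R}\psi(\rho)\dd\rho\leq\E\left[1\wedge\frac{2t'}{R}\ln\nu(2R+t')\right].\]
The right-hand side tends to $0$ as $R\to\infty$, by (A2) and since $\E[\nu(r)\mid\sX]=1+\lambda V(r)$.
Only countably many numbers occur with positive probability as a distance in $\Pi^\circ$.
We can therefore fix $\rho$ with $\lambda\psi(\rho)<\eps^2$, and $h\in(0,\eps)$, such that $\rho$, $\rho\pm t'$ and the positive multiples of $h$ are not among these numbers.

By the Mecke formula and ($*$), the expected number of points of $\Pi$ that are not padded is $(\lambda\psi(\rho)+o(1))k$.
So for large $n$, with probability at least $1-\eps$, there are at most $\eps k$ of them.

Let $\Pi'$ be the set $\Pi$ with a new distance.
It equals $h(\lfloor\sd(x,y)/h\rfloor+1)$ for distinct points of the same cell, and $\infty$ for points of different cells.
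If $\bb(\Pi)\leq t'$ and at most $\eps k$ points are not padded, then
\begin{equation}\label{eq:cells}
\bb(\Pi)\leq\bb(\Pi')\leq\bb(\Pi)+2\eps.
\end{equation}
The first inequality holds because distances have increased.
For the second, take an optimal cover of $\Pi$.
Each padded point lies in a ball centred in its own cell.
So it suffices to enlarge the radii by $\eps$, and to add a ball of radius $0$ at every point that is not padded.

The \emph{type} of a cell is its isometry class for the new distance.
There are countably many types.
For a type $\theta$ with $\#\theta$ points, set
\[c_\theta=\frac{\lambda}{\#\theta}\cdot\P(\text{the cell of $o$ in $\Pi^\circ$ has type $\theta$}).\]
Let $\Sigma_\theta$ be the number of points of $\Pi$ whose cell has type $\theta$.
By the Mecke formula for one and for two points, by ($*$), and by the choice of $\rho$ and $h$,
\[\E[\Sigma_\theta]/k\longrightarrow\#\theta\cdot c_\theta\quad\text{and}\quad\E[\Sigma_\theta(\Sigma_\theta-1)]/k^2\longrightarrow(\#\theta\cdot c_\theta)^2.\]
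Hence the number of cells of type $\theta$, divided by $k$, converges in probability to $c_\theta$.

We have $\sum_\theta\#\theta\cdot c_\theta=\lambda$, and $\#\Pi/k\to\lambda$ in probability.
Fix a finite set $\Theta$ of types such that $\sum_{\theta\notin\Theta}\#\theta\cdot c_\theta<\eps$, and let $\Pi''\subset\Pi'$ be the union of the cells whose type is in $\Theta$.
With high probability $\#(\Pi'\setminus\Pi'')\leq2\eps k$, and then
\begin{equation}\label{eq:types}
\bb(\Pi'')\leq\bb(\Pi')\leq\bb(\Pi'')+2\eps.
\end{equation}

\subsection{A linear program}

\begin{lem}\label{lem:lp}
There is a number $\ell_\eps$ such that $\bb(\Pi'')\to\ell_\eps$ in probability.
\end{lem}

\begin{proof}
By passing to subsequences, we may treat the numbers $m_\theta$ of cells of each type $\theta\in\Theta$ as deterministic, with $m_\theta/k\to c_\theta$.
It is enough to consider distinct balls whose radii belong to $h\N$ and do not exceed the diameter of their cell.
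Each type $\theta$ then has finitely many covers $\mathcal{C}$.
Let $n_{\mathcal{C}}(s)$ be the number of balls of $\mathcal{C}$ with radius at least $s$.
Define $\ell_\eps$ as the infimum of the $\ell\geq0$ for which there exist $x_{\theta,\mathcal{C}}\geq0$ with
\begin{equation}\label{eq:lp}
\sum_{\mathcal{C}}x_{\theta,\mathcal{C}}=c_\theta\quad\text{for all $\theta\in\Theta$,}\qquad\sum_{\theta,\mathcal{C}}x_{\theta,\mathcal{C}}\cdot n_{\mathcal{C}}(s)\leq(\ell-s)_+\quad\text{for all $s\in h\N$.}
\end{equation}
This system is feasible for large $\ell$.

A family of balls with radii in $h\N$ can be ordered to have value at most $\ell$ if and only if, for every $s\in h\N$, at most $k(\ell-s)_+$ of its radii are at least $s$.
For the ``if'' direction, list the balls by decreasing radius.

Suppose that $\bb(\Pi'')\leq\ell$ along a subsequence.
Count the cells of type $\theta$ on which an optimal cover induces $\mathcal{C}$, and divide by $k$.
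Any limit point of these frequencies satisfies \eqref{eq:lp}, so $\ell\geq\ell_\eps$.
Conversely, given a solution of \eqref{eq:lp}, use $\mathcal{C}$ on $kx_{\theta,\mathcal{C}}-o(k)$ cells of type $\theta$, never exceeding $kx_{\theta,\mathcal{C}}$.
Cover the remaining $o(k)$ points by balls of radius $0$.
This gives $\bb(\Pi'')\leq\ell+o(1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Lemma \ref{lem:sample}, \eqref{eq:cells}, \eqref{eq:types} and Lemma \ref{lem:lp} together give \eqref{eq:goal}.
For $\eps,\eps'<1/12$, the two corresponding good events intersect when $n$ is large, so $|\ell_\eps-\ell_{\eps'}|\leq6(\eps+\eps')$.
Thus $\ell_\eps$ converges to some $\beta$ as $\eps\to0$, and $b(G_n)/k\to\beta$ in probability.
Clearly $\beta\leq T$.

By (A1), there is $K$ such that for large $n$, with probability at least $1/2$, the vertices with $V_n(x,2)\leq K$ have total mass at least $k/2$.
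A ball of radius at most $1$ covers a mass at most $K$ of such vertices.
Hence $\beta\geq\min(1,1/(2K))>0$.

Finally, if two sequences of graphs satisfy the assumptions with the same $\sX$, then so does the sequence obtained by interleaving them (use Jensen's inequality to get a common $p$).
So $\beta$ depends only on the law of $\sX$.
\end{proof}

\section{Random trees and random maps}\label{sec:examples}

In this section, we prove Theorems \ref{thm:trees} and \ref{thm:maps} by checking (A1), (A2) and (A3).
For trees we take $D=2$ and $k_n=(n/\sigma^2)^{1/3}$, and for maps we take $D=4$ and $k_n=n^{1/5}$.

\paragraph{Facts about trees.}
Let $\cT$ be the unconditioned tree, let $Z_h$ be the size of its generation $h$, and let $W_h=Z_0+\cdots+Z_h$.
We have $\E[Z_h^2]=1+\sigma^2h$, $\P(Z_h>0)\leq C/h$ and $\P(\#\cT>m)\leq C/\sqrt{m}$.
Let $\xi_1,\xi_2,\ldots$ be independent with the offspring distribution, and let $S_j=\xi_1+\cdots+\xi_j$.
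By the cycle lemma, a uniform cyclic shift of the depth-first sequence of outdegrees of $\cT_n$ is distributed as $(\xi_1,\ldots,\xi_n)$ given $S_n=n-1$.
The vertices whose subtree of descendants equals a given tree $\mathbf{t}$ correspond to the cyclic blocks equal to the depth-first sequence of $\mathbf{t}$.
See \cite{janson} for these facts and for the local limit theorem for $S_j$.
The space $\cT_n$, with distances multiplied by $\sigma/\sqrt{n}$ and the uniform probability measure, converges in distribution for the GHP topology to the Brownian tree, whose law does not depend on the offspring distribution \cite{aldous3,legalltrees}.

\paragraph{Facts about maps.}
We use the Cori--Vauquelin--Schaeffer bijection, as presented in \cite[Sections 4 and 5]{lgm}.
Take a uniform plane tree with $n$ edges, which is a conditioned Bienaymé tree with geometric offspring distribution.
Give labels $L(x)$ to its vertices, with independent increments along the edges, uniform in $\{-1,0,1\}$.
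Join each corner to the next corner in the cyclic contour order whose label is one less, or to an extra vertex if there is no such corner.
This produces $Q_n$ together with a uniform distinguished vertex, namely the extra one.
So we may draw $o_n,o_n'$ from the tree, which changes their joint law by $O(1/n)$ and preserves the law of each.
Let $v_0,\ldots,v_{2n}$ be the vertices along the contour, and let $L_j=L(v_j)-L(v_0)$.
Then
\begin{equation}\label{eq:mapfacts}
\mathrm{dist}_{Q_n}(v_0,v_j)\leq L_j-2\min_{i\leq j}L_i+2\quad\text{and}\quad\E\left[|L_i-L_j|^8\right]\leq C|i-j|^2.
\end{equation}
The space $Q_n$, with distances multiplied by $n^{-1/4}$ and the uniform probability measure on vertices, converges in distribution for the GHP topology to a multiple of the Brownian map.
This is due to Le Gall \cite{legall} and Miermont \cite{miermont}; see \cite{abw,legalldisks} for the version with measures.

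\subsection{Local convergence}

We compare small balls in graphs of different sizes, in the spirit of \cite{clg,stufler}, but around two points at once.
For a vertex $v$ at depth at least $h$, let $F_h(v)$ be the subtree of descendants of its $h$-th ancestor, with $v$ marked.
For a tree $\mathbf{t}$ and a vertex $x$ in its generation $h$, let $\pi_h(\mathbf{t},x)=\P(\cT=\mathbf{t})$.
This is a probability distribution, since $\E[Z_h]=1$.

\begin{lem}\label{lem:fringe}
For each $\eta>0$ there is $A$ such that the following holds for $h\geq1$ and $n\geq Ah^2$.
We can couple $(\cT_n,o_n,o_n')$ with two independent samples of $\pi_h$ so that, with probability at least $1-\eta$, the subtrees $F_h(o_n)$ and $F_h(o_n')$ exist, are disjoint, and equal these samples.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[\pi_h(\#\mathbf{t}>Mh^2)=\E[Z_h\,;\,\#\cT>Mh^2]\leq CM^{-1/4},\]
which is small for $M$ large.
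Let $(\mathbf{t},x)$ and $(\mathbf{t}',x')$ have total size $a\leq2Mh^2$.
There are $n(n-a+1)$ ways to place two disjoint cyclic blocks of the corresponding lengths.
So the probability that $F_h(o_n)$ and $F_h(o_n')$ are disjoint and take these values is
\[\pi_h(\mathbf{t},x)\cdot\pi_h(\mathbf{t}',x')\cdot\frac{n-a+1}{n}\cdot\frac{\P(S_{n-a}=n-a+1)}{\P(S_n=n-1)}.\]
By the local limit theorem, the last two factors tend to $1$ uniformly as $A\to\infty$.
\end{proof}

\begin{lem}\label{lem:compare}
In both models, for each $\eta>0$ there is $A$ such that the following holds for all integers $r\geq1$ and all sizes $n,n'\geq Ar^D$.
The pair of pointed metric spaces $(\oB(o_n,r),\oB(o_n',r))$ is within total variation distance $\eta$ of two independent copies of $\oB(o_{n'},r)$.
\end{lem}

\begin{proof}
For trees, $\oB(v,r)$ is determined by $F_r(v)$, and we apply Lemma \ref{lem:fringe} to both sizes.

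For maps, take $h=Mr^2$.
The labels along the ancestral line of $v=o_n$ form a random walk.
So if $M$ is large, then with probability close to $1$ one of the first $h$ ancestors $w$ of $v$ has $L(w)\leq L(v)-2r-2$.
We claim that $\oB(v,r)$ is then determined by the labelled tree $F_h(v)$.

Let $x$ be a descendant of $w$ with $L(x)\geq L(w)+2$.
An edge of the map at $x$ corresponds to an arc of the contour that starts or ends at $x$.
Labels change by at most $1$ per step, so all labels on this arc are at least $L(x)-1$.
The arc therefore avoids $w$, and stays among the descendants of $w$.
In particular, $x$ is not joined to the extra vertex, and all its edges can be read from $F_h(v)$.
Neighbours in the map have labels differing by $1$.
By induction on the distance to $v$, this applies to every vertex of $\oB(v,2r)$.
Geodesics between points of $\oB(v,r)$ stay in $\oB(v,2r)$, which proves the claim.

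Label increments in disjoint subtrees are independent, so Lemma \ref{lem:fringe} again concludes.
\end{proof}

For $A>0$, let $\sX_A$ be the compact scaling limit of the model, pointed at a sample of its measure, with distances multiplied by $A^{1/D}$ and measure multiplied by $A$.
Choose sizes $n'\sim AN_n/k_n$, which is of order $Ak_n^D$.
Equip the graph of size $n'$ with its distance divided by $k_n$, and with mass $k_n/N_n$ per vertex.
Pointed at a uniform vertex, it converges in distribution to $\sX_A$.

We have $k_n^D=o(n)$.
By Lemma \ref{lem:compare}, the limit superior in $n$ of the Prokhorov distance between the law of the pair in (A1) and the law of two independent copies of $\sX_A$ tends to $0$ as $A\to\infty$.
So the laws of the $\sX_A$ form a Cauchy family.
They converge to the law of some $\sX$, and (A1) holds.
For trees, this law does not depend on the offspring distribution.\footnote{The two limits are versions of the self-similar continuum random tree \cite{aldous1} and of the Brownian plane \cite{clg}. We do not need this identification.}

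Multiplying distances by $R$ and masses by $R^D$ turns $\sX_A$ into $\sX_{AR^D}$.
Hence $V(R)$ has the same law as $R^DV(1)$, and (A2) holds.

\subsection{Small balls}

\begin{lem}\label{lem:volume}
In both models, $\P(\#\oB(o_n,r)\leq m)\leq C(m/r^D)^2$ for all $1\leq r\leq k_n$ and $m\geq1$.
\end{lem}

The lemma bounds $\E[(r^D/\#\oB(o_n,r))^{3/2}]$ by a constant.
Since each vertex has mass of order $k_n^{-D}$, this gives (A3) with $p=3/2$ and $q=3D/2$, radii below $1/k_n$ being immediate.

\begin{proof}
We may assume that $r$ and $m$ are integers, that $r$ is large, and that $r\leq m\leq r^D\leq n/2$.

\emph{Trees.}
Let $h=\lfloor r/2\rfloor$.
The vertices at depth less than $h$ are within distance $r$ of each other.
So at most $m$ of them satisfy $\#\oB(v,r)\leq m$, and they contribute at most $m/n\leq Cm/r^3\leq C(m/r^2)^2$.

If $v$ has an $h$-th ancestor $w$, then $\oB(v,r)$ contains generations $0$ to $h$ of the subtree of $w$.
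The remaining contribution is therefore at most the expectation of $Z_h\mathbf{1}(W_h\leq m)$, evaluated on the subtree of a uniform vertex $w$.
This subtree is obtained by reading the conditioned sequence $(\xi_i)$ in depth-first order.
By exchangeability, we may read it in breadth-first order instead.
Then $Z_h\mathbf{1}(W_h\leq m)$ is a function of $\xi_1,\ldots,\xi_m$.
As $m\leq n/2$, the local limit theorem shows that the conditioning changes the law of these variables by a bounded density.
So the contribution is at most $C\varphi(h)$, where $\varphi(j)=\E[Z_j\,;\,W_j\leq m]$ is computed for $\cT$.

By the branching property, $\varphi$ is nonincreasing and $\varphi(2j)\leq\varphi(j)^2$.
The sum $\sum_{j>l}Z_j\mathbf{1}(W_j\leq m)$ is at most $m$, and it vanishes unless $Z_l>0$.
Hence
\[l\cdot\varphi(2l)\leq\sum_{j=l+1}^{2l}\varphi(j)\leq m\cdot\P(Z_l>0)\leq\frac{Cm}{l}.\]
With $l=\lfloor h/4\rfloor$, we get $\varphi(h)\leq\varphi(2l)^2\leq C(m/r^2)^2$.

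\emph{Maps.}
Rerooting the labelled tree at a uniform corner preserves its law, up to a shift of the labels, and leaves the graph unchanged.
Each of the $n+1$ vertices of the tree has at least one of the $2n$ corners.
So the probability in the lemma is at most $2\,\P(\#\oB(v_0,r)\leq m)$.
The first $2m$ steps of the contour visit at least $m+1$ vertices.
By the first part of \eqref{eq:mapfacts}, the event $\#\oB(v_0,r)\leq m$ forces $\max_{j\leq2m}|L_j|>(r-2)/3$.
By the second part and the maximal inequality \cite[Theorem 10.2]{billingsley}, this has probability at most $Cm^2/r^8$.
\end{proof}

Theorem \ref{thm:main} now applies to both models.
This proves Theorem \ref{thm:maps}, and Theorem \ref{thm:trees} apart from \eqref{eq:treeode}.

\subsection{The differential equation for trees}

By universality, we may take the Poisson offspring distribution, for which $\sigma=1$.
Let $y(t)=\int_0^t\mathrm{d}s/u(s)$ for $t<T$.
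By Fubini's theorem, \eqref{eq:u} reads
\[u(t)=\E\left[\exp\left(-\int_Xy\big((t-\sd(o,x))_+\big)\,\mu(\mathrm{d}x)\right)\right].\]
Let $m=\lfloor tk\rfloor$.
For the Poisson distribution, a sample of $\pi_m$ is, as a metric space, a path with $m+1$ vertices starting at the marked one, with an independent copy of $\cT$ rooted at each of them.
By (A1) and Lemma \ref{lem:fringe}, it follows that
\[u(t)=\lim_{n\to\infty}\exp\bigg(-\sum_{j=0}^me_j\bigg),\quad\text{where}\quad\mathrm{e}^{-e_j}=\E\bigg[\exp\bigg(-k^{-2}\sum_{x\in\cT}y\Big(\frac{(j-|x|)_+}{k}\Big)\bigg)\bigg]\]
and $|x|$ is the depth of $x$.
Decomposing $\cT$ at its root gives $e_0=0$ and
\[e_j=k^{-2}y(j/k)+1-\mathrm{e}^{-e_{j-1}}.\]
In particular $0\leq e_j=O(1/k)$ for $j\leq m$, and $z_j=ke_j$ satisfies
\[z_j-z_{j-1}=k^{-1}\left(y(j/k)-z_{j-1}^2/2\right)+O(k^{-2}).\]
This is an Euler scheme for the equation $z'=y-z^2/2$ with $z(0)=0$.
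Hence $u(t)=\exp(-\int_0^tz)$, that is, $y'(0)=1$ and $y''=zy'$.
Differentiating once more gives $y'''=(y+z^2/2)y'$, which is \eqref{eq:treeode}.
Since $y'=1/u\to\infty$ as $t\to T$, the time $T$ is the explosion time of \eqref{eq:treeode}.
This completes the proof of Theorem \ref{thm:trees}.

\section{The Euclidean torus}\label{sec:torus}

In this section, we prove Theorem \ref{thm:torus}.
With $k_n=n^{d/(d+1)}$, the assumptions of Theorem \ref{thm:main} hold for $\T_n^d$.
The limit $\sX$ is $\R^d$ with the $1$-norm and the Lebesgue measure, so $V(r)=2^dr^d/d!$.
Thus $\beta_d$ exists, and $\beta_d\leq T=T(d)$.
The bound $\beta_d\geq\alpha_d$ is \cite[Proposition 1]{bc}.

\begin{proof}[Proof of \eqref{eq:betad}]
It suffices to show that $\beta_d\leq(b+d/2)\cdot m^{-d/(d+1)}$ for every $m$, where $b=b(\T_m^d)$.
The continuous torus $\R^d/m\Z^d$ is covered by balls of radii $b-l+d/2$, for $l=1,\ldots,b$.
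Let $M=\lfloor(n/m)^{1/(d+1)}\rfloor$ and $s=n/(mM)$, so that $M^d\leq s$.
Repeat the cover $M$ times in each direction, dilate it by $s$, and move the centres to lattice points.
This covers $\T_n^d$ with $M^d$ balls of each radius $s(b-l+d/2)+d/2$.
Listed by decreasing radius, the balls of the $l$-th group have index at most $lM^d\leq ls$.
Hence $b(\T_n^d)\leq s(b+d/2)+d/2$, and $s\sim(n/m)^{d/(d+1)}$.
\end{proof}

This subadditivity argument also proves directly that $\beta_d$ exists.

\begin{proof}[Proof that $\beta_d>\alpha_d$ for $d\geq3$]
Suppose that $\beta_d=\alpha_d$, and write $b=b(\T_n^d)$.
Enlarge the balls of an optimal cover by $d/2$, and divide lengths by $b$.
We get a cover of a continuous torus of volume $v=(n/b)^d\to\infty$, by $b=O(v)$ balls of radius at most $1+o(1)$.
Their total volume is asymptotic to $2^db/(d+1)!$, and by our assumption this is asymptotic to $v$.
So the set covered more than once has volume $o(v)$.

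By averaging, some point of the torus has $O(1)$ centres within distance $8$, and a multiply covered volume $o(1)$ within distance $6$.
Place this point at the origin, and pass to a subsequential limit.
We obtain finitely many closed $1$-norm balls of radius at most $1$, which cover the ball of radius $6$ around the origin and have disjoint interiors inside it.
We may discard those of radius $0$.

Let $P$ be one of them containing the origin.
Choose a $(d-2)$-dimensional face of $P$, with affine hull $\Delta$.
Choose a point $z$ in the relative interior of this face, outside all those facet hyperplanes of our balls that do not contain $\Delta$.
Near $z$, a ball containing $z$ coincides with the whole space, with a half-space whose boundary contains $\Delta$, or with a wedge with edge $\Delta$.
The angle of such a wedge is the dihedral angle of the cross-polytope,
\[\omega=\arccos(-1+2/d)\in(\pi/2,\pi).\]
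These pieces tile a neighbourhood of $z$, and $P$ gives a wedge.
Therefore $a\omega+a'\pi=2\pi$, where $a\geq1$ is the number of wedges and $a'\in\N$.

A $(d-2)$-face of the unit ball is the convex hull of vectors $s_i\mathbf{e}_i$ for $i\in I$, where $\#I=d-1$ and $s_i=\pm1$.
Its direction is the space of vectors $x$ supported on $I$ with $\sum_{i\in I}s_ix_i=0$.
Since $d\geq3$, this space determines $I$, and it determines the signs up to a global change.
So only two faces are parallel to $\Delta$.
Only two different wedges are then possible, and $a\leq2$.
This makes $\omega$ a multiple of $\pi/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Td}]
In this proof $D=d+1$ is large.
Let $S=T(d)/\alpha_d$ and $g(t)=1/u(\alpha_dt)$.
The function $g$ is nondecreasing on $[0,S)$ and tends to infinity at $S$.
By \eqref{eq:u},
\begin{equation}\label{eq:g}
\ln g(t)=D\int_0^t(t-s)^dg(s)\dd s.
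\end{equation}

\emph{Upper bound.}
From \eqref{eq:g} we get $\ln g(t)\geq t^D$ and $\ln g(t+h)\geq h^Dg(t)$.
Let $\eta=1/(D\ln D)$, define $t_0\geq1$ by $t_0^D=D\ln(2/\eta)$, and let $t_{j+1}=t_j+2^{-j}\eta$.
Suppose that $S>t_0+2\eta$.
We claim that $g(t_j)\geq(2\cdot4^j/\eta)^D$ for all $j$.
This holds for $j=0$, and if it holds for $j$, then
\[\ln g(t_{j+1})\geq2^{(j+1)D}\geq D\ln(2\cdot4^{j+1}/\eta).\]
The claim contradicts $g(t_0+2\eta)<\infty$.
Hence $S^D\leq t_0^D(1+2\eta)^D=D\ln D+O(D\ln\ln D)$.

\emph{Lower bound.}
Let $a=D\ln D-2D\ln\ln D$, and suppose that $(1+1/D)S^D\leq a$.
Since $\ln g(t)\sim t^D$ as $t\to0$, there is a first $t\in(0,S)$ with $\ln g(t)=(1+1/D)t^D$.
For $x\in[0,1]$, we then have $g(tx)\leq\exp(ax^D)$.
Let $z=2\ln(a)/D$, so that $ax^D\leq1/a$ for $x\leq1-z$.
By \eqref{eq:g},
\[\frac1D=D\int_0^1(1-x)^d\,(g(tx)-1)\dd x\leq\left(\mathrm{e}^{1/a}-1\right)+z^D\mathrm{e}^a.\]
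The first term on the right is $O(1/(D\ln D))$, and the second is $\exp(-D\ln\ln D+O(D))$.
This is a contradiction, so $S^D\geq a/(1+1/D)$, and \eqref{eq:Td} follows.

Finally, Stirling's formula gives $\alpha_d=d/(2\mathrm{e})+O(\ln d)$, and \eqref{eq:Td} gives $S=1+(\ln(d\ln d)+o(1))/D$.
These estimates yield the last assertion of Theorem \ref{thm:torus}.
\end{proof}

\end{document}
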